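\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}^2}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\title{An elementary proof that the projective plane and the M\"obius strip have stably unbounded homeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

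\begin{abstract}
B\"oke proved that the identity components of the homeomorphism groups of the real projective plane and the M\"obius strip carry infinitely many independent non-trivial homogeneous quasi-morphisms.
We give a short proof which constructs these quasi-morphisms directly, by recording how curves cross a square.
It uses no Gromov hyperbolicity, mapping class groups or pseudo-Anosov theory.
\end{abstract}

\section{Introduction}
Burago, Ivanov and Polterovich \cite{BIP} showed that every conjugation-invariant norm on $\Diff_0(S^2)$ is bounded, and asked what happens for other surfaces.
Unbounded norms, on both $\Diff_0$ and $\Homeo_0$, were found by Bowden, Hensel and Webb \cite{BHW1} for closed orientable surfaces of positive genus.
Kimura and Kuno \cite{KK} treated non-orientable genus at least three, and B\"oke treated the Klein bottle \cite{Klein} and then genus one \cite{Boeke}.
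The purpose of this article is to give an elementary proof of the last result:

\begin{theorem}[B\"oke \cite{Boeke}]\label{thm:intro}
Let $S$ be the real projective plane $\rp$ or the M\"obius strip $M$.
The space of homogeneous quasi-morphisms on $\Homeo_0(S)$, taken modulo homomorphisms, has infinite dimension.
In particular, commutator length on $\Homeo_0(S)$ is stably unbounded.
\end{theorem}

The proof in \cite{Boeke}, which is the only earlier one we know of, applies the criterion of Bestvina and Fujiwara \cite{BF} to the fine curve graph.
For this it needs the uniform hyperbolicity of curve graphs of punctured surfaces, weak proper discontinuity for their mapping class groups, and the description of boundary points by foliations from \cite{BHW2}.
It also yields a criterion for a pseudo-Anosov map to have positive stable commutator length, which we do not recover.

We use none of these tools.
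Thicken two projective lines to M\"obius strips which overlap in a square, and twist along each of them.
An infinite word in these twists assigns an integer \emph{height} to every one-sided curve, namely the last moment at which the curve crosses the moving square horizontally.
The key step, Proposition \ref{prop:compare}, compares any two such heights, and rests on the fact that a horizontal crossing is disjoint from the top of the square.
Given this, a counting argument produces quasi-morphisms, and we tell them apart by the sizes of the twists.

Several of the ideas have earlier sources.
The graph of actual curves is due to \cite{BHW1}.
Our twists form linked twist maps, as in \cite{Devaney}, and curves crossing rectangles were used in the study of the fine curve graph by Choi \cite{Choi}.
Proposition \ref{prop:compare} is an analogue of Behrstock's inequality \cite{Behrstock}, and its proof is modelled on Leininger's (see \cite[Lemma 2.13]{Mangahas}).
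Jia and Long \cite{JL} have a different fine version of that inequality, for subsurfaces of orientable surfaces.
Counting quasi-morphisms go back to Brooks \cite{Brooks}.
Our count is a variant of the count of nested half-spaces by Fern\'os, Forester and Tao \cite{FFT}, with thick walls similar to the curtains of \cite{PSZ}.

\paragraph{Organisation of the paper.}
Section \ref{sec:background} fixes notation and states the classical facts we quote.
Section \ref{sec:heights} defines and compares the heights.
Section \ref{sec:unbounded} builds the quasi-morphisms, evaluates them, and proves Theorem \ref{thm:intro}.

\section{Background}\label{sec:background}

\subsection{Groups of homeomorphisms}
For a compact surface $S$, let $\Homeo_0(S)$ be the group of homeomorphisms isotopic to the identity, where all maps and isotopies fix $\partial S$ pointwise.
We write $G\coloneqq\Homeo_0(\rp)$.

\begin{theorem}[Fragmentation, {\cite[Corollary 1.3]{EK}}]\label{thm:frag}
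Given an open cover of a closed manifold $S$, the group $\Homeo_0(S)$ is generated by elements which are each supported in one set of the cover.
\end{theorem}

It is also classical that, on a surface without boundary, the homeomorphisms isotopic to the identity through a compactly supported isotopy form a perfect group \cite{EK,Mather}.
We need this only to know that our examples have finite commutator length.

\subsection{Quasi-morphisms and commutator length}
A function $\psi\colon\Gamma\to\RR$ on a group is a \emph{quasi-morphism} of \emph{defect} at most $D$ if $|\psi(g)+\psi(g')-\psi(gg')|\le D$ for all $g,g'\in\Gamma$.
Its \emph{homogenisation} $\phi(g)\coloneqq\lim_{m\to\infty}\psi(g^m)/m$ is a quasi-morphism of defect at most $2D$.
It is \emph{homogeneous}, that is, $\phi(g^m)=m\phi(g)$ for all $m\in\ZZ$.

For $g\in[\Gamma,\Gamma]$, let $\operatorname{cl}(g)$ be the least number of commutators with product $g$, and let $\scl(g)\coloneqq\lim_{m\to\infty}\operatorname{cl}(g^m)/m$.
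Commutator length is \emph{stably unbounded} if $\scl(g)>0$ for some $g$.
If $\phi$ is homogeneous of defect at most $D>0$, the easy half of Bavard duality says that
\begin{equation}\label{eq:bavard}
\scl(g)\ge \frac{|\phi(g)|}{2D}.
\end{equation}
All of this can be found in \cite[Chapter 2]{Calegari}.

\subsection{The fine curve graph}
We regard $\rp$ as the unit sphere in $\RR^3$ modulo $\pm1$, and name three projective lines:
\[ a=\{z=0\},\qquad b=\{y=0\},\qquad c=\{x=0\}. \]
By a \emph{curve} we mean the image of a projective line under an element of $G$.
As $G$ contains $\mathrm{SO}(3)$, the set $X$ of curves is the orbit of $a$.
Any two curves meet, because a curve is not null-homotopic and its complement is a disc.
We join two curves by an edge if they meet in exactly one point, and write $d$ for the resulting $G$-invariant distance on $X$.

\begin{lemma}\label{lem:connected}
The graph $X$ is connected.
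\end{lemma}

\begin{proof}
The complements of $a$, $b$ and $c$ cover $\rp$.
By Theorem \ref{thm:frag}, $G$ is therefore generated by elements $g$ which fix a line $\ell$.
These satisfy $d(a,ga)\le d(a,\ell)+d(g\ell,ga)\le2$.
\end{proof}

\section{Heights on the fine curve graph}\label{sec:heights}

\subsection{A square and two twists}
Consider the M\"obius strips $A=\{|z|\le\frac12\}$ and $B=\{|y|\le\frac12\}$, whose cores are $a$ and $b$.
Their intersection $Q$ is disjoint from $c$.
Choosing representatives with $x>0$, we identify $Q$ with the square $[-\frac12,\frac12]^2$ in the $(y,z)$-plane.

A \emph{horizontal crossing} is an arc in $Q$ which has one endpoint on each of the sides $y=\pm\frac12$ and is disjoint from the sides $z=\pm\frac12$.
Exchanging $y$ and $z$ defines \emph{vertical crossings}.
Every horizontal crossing meets every vertical one.
A \emph{strand} is an embedded closed arc or a curve.
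We call a strand \emph{horizontal} or \emph{vertical} if it contains a crossing of that kind.

No strand is both horizontal and vertical.
Indeed, if two subarcs of a strand meet, then one contains an endpoint of the other, and this is impossible for crossings of different kinds.

Fix a smooth even function $u\colon\RR\to\RR$ with $u(0)=1$ which vanishes outside $(-\frac12,\frac12)$.
Let $H_n$ rotate each circle $\{z=\text{const}\}$ about the $z$-axis through the angle $2\pi n\,u(z)$.
This map commutes with $-1$, so it is a diffeomorphism of $\rp$.
It is supported in $A$ and preserves $a$, and scaling the angle gives an isotopy to the identity supported in $A$.
Let $V_n$ be the conjugate of $H_n$ by the reflection exchanging $y$ and $z$.
It has the same properties with respect to $B$ and $b$.

\begin{lemma}\label{lem:twist}
Let $n\ge2$ be an integer, $H=H_n$ and $V=V_n$, and let $U$ be a strand.
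\begin{enumerate}
\item If $U$ is vertical, then $HU$ and $H^{-1}U$ each contain $n$ disjoint horizontal crossings.
If $U$ is horizontal, then $VU$ and $V^{-1}U$ each contain $n$ disjoint vertical crossings.
\item If $U$ meets $a$, $b$ and $c$, then $HU$ is horizontal or $V^{-1}U$ is vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{spoke} is an arc in $A$ which starts on $a$ and meets $\partial A$ exactly in its last point.
For a spoke $\sigma$, let $w(\sigma)\in\RR$ be the change in longitude along a lift of $\sigma$ to the sphere.
Then $H^{\pm1}\sigma$ is a spoke, and $w(H^{\pm1}\sigma)=w(\sigma)\mp2\pi n$.

Use longitude and $z$ as coordinates on the universal cover $\RR\times[-\frac12,\frac12]$ of $A$.
The lifts of $Q$ are rectangles joining the two boundary lines, one for each $j\in\ZZ$, and the $j$-th has longitudes within $\pi/4$ of $j\pi$.
If $|w(\sigma)|\ge(m+1)\pi$, then a lift of $\sigma$ passes through $m$ of these rectangles, so $\sigma$ contains $m$ disjoint horizontal crossings.

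1. A vertical crossing contains a spoke $\sigma$ with $|w(\sigma)|\le\pi/2$, and then $|w(H^{\pm1}\sigma)|\ge 2\pi n-\pi/2\ge(n+1)\pi$.
The statement for $V$ is symmetric.

2. Since $U$ meets $c$, it is not contained in both $A$ and $B$.
Suppose $U\not\subset A$.
As $U$ meets $a$, it contains a spoke $\sigma$.
One of $|w(H\sigma)|$ and $|w(\sigma)|$ is at least $\pi n\ge2\pi$, so $HU$ or $U$ is horizontal.
In the second case $V^{-1}U$ is vertical by part 1.
If $U\not\subset B$, the same argument shows that $V^{-1}U$ or $U$ is vertical, and in the second case $HU$ is horizontal.
\end{proof}

\subsection{Chains and their heights}

\begin{definition}
A \emph{chain} is a sequence $(g_i)_{i\in\ZZ}$ in $G$ with $g_{i+1}=g_iH_{n_i}V_{n_i}$ for some integers $n_i\ge2$, its \emph{twist numbers}.
For a chain we put $a_i\coloneqq g_ia$ and define sets of strands
\[ F_i\coloneqq\{U\mid g_i^{-1}U\text{ is horizontal}\},\qquad P_i\coloneqq\{U\mid g_i^{-1}U\text{ is vertical}\}. \]
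The \emph{test curves of level $i$} are the images of $a$, $b$ and $c$ under $g_iH_{n_i}$.
The \emph{height} of a curve $\alpha$ is $h(\alpha)\coloneqq\sup\{i\mid\alpha\in F_i\}$.
\end{definition}

For $g\in G$, the \emph{translate} $(gg_i)$ is a chain with the same twist numbers and with height $h\circ g^{-1}$.
When a second chain $(g_i')$ appears, its data carry a prime.

The test curves of level $i$ are within distance $1$ of $a_i=g_iH_{n_i}a$.
One of them, $g_iH_{n_i}b=g_{i+1}b$, is also adjacent to $a_{i+1}$.
Hence $d(a_i,a_j)\le2|i-j|$.

\begin{lemma}\label{lem:chain}
Every chain has the following properties.
\begin{enumerate}
\item $F_{i+1}\subset F_i$, $P_i\subset P_{i+1}$ and $F_i\cap P_i=\emptyset$.
\item A strand in $F_{i+1}$ meets a strand in $P_i$ in at least $n_i$ points.
\item A strand meeting all test curves of level $i$ lies in $F_i\cup P_{i+1}$.
In particular, every curve does.
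\item Let $U\in F_{i+2}$, and let $U'$ be a strand meeting all test curves of level $i$.
If $U'\subset U$ or $|U\cap U'|\le1$, then $U'\in F_i$.
\item The height is finite, $h(a_i)=i$, and $|h(\alpha)-h(\beta)|\le2d(\alpha,\beta)$.
A curve $\alpha$ lies in $F_i$ if and only if $h(\alpha)\ge i$, and it lies in $P_i$ if $h(\alpha)\le i-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_{n_i}$ and $V=V_{n_i}$, and apply Lemma \ref{lem:twist}(1) twice.
If $U\in F_{i+1}$, then $g_i^{-1}U=HVg_{i+1}^{-1}U$ contains $n_i$ disjoint horizontal crossings.
If $U\in P_i$, then $g_{i+1}^{-1}U=V^{-1}H^{-1}g_i^{-1}U$ is vertical.
As no strand is both horizontal and vertical, this gives 1 and 2.
Part 3 is Lemma \ref{lem:twist}(2) for the strand $H^{-1}g_i^{-1}U$.

In part 4 we have $U'\notin P_{i+1}$, by 1 if $U'\subset U$ and by 2 if $|U\cap U'|\le1$.
So $U'\in F_i$ by 3.

For part 5, note that $a$ is horizontal, so $g_{i+1}^{-1}a_i=V^{-1}a$ is vertical.
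Thus $a_i\in F_i\cap P_{i+1}$, and $h(a_i)=i$.
By 4, the heights of adjacent curves differ by at most $2$, so $h$ is finite by Lemma \ref{lem:connected}.
The last sentence follows from 1 and 3.
\end{proof}

\subsection{Comparing two heights}
The next statement says that, on curves which are all much higher or all much lower than $a_0'$ for one chain, the height of the other chain is almost constant once it is truncated to $[-r,r]$.

\begin{proposition}\label{prop:compare}
Let $(g_i)$ and $(g_i')$ be chains, and let $j$ and $r$ be integers with $|j|\le r$.
Let $\alpha$ and $\beta$ be curves such that $h(\alpha)$ and $h(\beta)$ are both at least $h(a_0')+4r+20$, or both at most $h(a_0')-4r-20$.
Then
\[ h'(\alpha)\ge j+6\quad\Longrightarrow\quad h'(\beta)\ge j. \]
\end{proposition}

\begin{proof}
Let $T$ be the set of test curves of levels $j$, $j+2$ and $j+4$ of the second chain.
They are within distance $2(r+4)+1$ of $a_0'$, so on $T$ the function $h$ differs from $h(a_0')$ by at most $4r+18$.

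In the first case, put $m=h(a_0')+4r+20$.
Then $\alpha,\beta\in F_m$ and $T\subset P_m$.
Let $\sigma\subset\alpha$ and $\tau\subset\beta$ be images under $g_m$ of horizontal crossings, and let $\lambda$ be the image under $g_m$ of the side $z=\frac12$ of $Q$.
In the second case, put $m=h(a_0')-4r-18$.
Then $\alpha,\beta\in P_m$ and $T\subset F_m$, and we define $\sigma$, $\tau$ and $\lambda$ using vertical crossings and the side $y=\frac12$.

In both cases each of the arcs $\sigma$, $\lambda$ and $\tau$ meets every curve of $T$, and $\lambda$ is disjoint from $\sigma$ and $\tau$.
Three applications of Lemma \ref{lem:chain}(4) to the second chain give
\[ \alpha\in F'_{j+6}\ \Longrightarrow\ \sigma\in F'_{j+4}\ \Longrightarrow\ \lambda\in F'_{j+2}\ \Longrightarrow\ \tau\in F'_{j}. \]
As $\tau\subset\beta$, it follows that $\beta\in F'_j$.
\end{proof}

\section{Stable unboundedness}\label{sec:unbounded}

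\subsection{Quasi-morphisms from chains}
Fix a chain.
Its \emph{walls} are the $G$-translates $W=(W^-,W^+)$ of the pair
\[ \big(\{\alpha\in X\mid h(\alpha)\le-20\},\ \{\alpha\in X\mid h(\alpha)\ge20\}\big). \]
So every wall is defined in this way by the height of a translate of the chain.

\begin{lemma}\label{lem:no-crossing}
For any two walls $W$ and $W'$, one of the four sets $W^\pm\cap W'^\pm$ is empty.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:compare} with $j=r=0$ to the chains defining $W$ and $W'$.
If $h(a_0')\le0$, it shows that $W^+$ cannot meet both $W'^+$ and $W'^-$.
If $h(a_0')\ge0$, it shows the same for $W^-$.
\end{proof}

Write $W<W'$ if $W^+\cup W'^-=X$.
This implies $W^-\subset W'^-$.
A \emph{ladder} from $\alpha$ to $\beta$ is a possibly empty sequence of walls $W_1<\dots<W_m$ with $\alpha\in W_i^-$ and $\beta\in W_i^+$ for all $i$.
If a curve $\gamma$ is not in $W_i^+$, then it lies in $W_j^-$ for all $j>i$.
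Hence:
\begin{itemize}
\item[$(*)$] Apart from at most one wall, a ladder consists of an initial part with $\gamma$ on the positive sides, followed by a final part with $\gamma$ on the negative sides.
\end{itemize}

Let $\nu(\alpha,\beta)$ be the greatest length of a ladder from $\alpha$ to $\beta$.
Heights change by at most $2$ along edges, so for each wall of such a ladder, a geodesic from $\alpha$ to $\beta$ has an interior vertex lying on neither side.
By $(*)$ these vertices are distinct.
Thus $\nu(\alpha,\beta)\le d(\alpha,\beta)<\infty$.

\begin{proposition}\label{prop:qm}
The function $\psi(g)\coloneqq\nu(a,ga)-\nu(ga,a)$ is a quasi-morphism on $G$ of defect at most $9$.
Its homogenisation vanishes on every $H_n$ and $V_n$.
\end{proposition}

\begin{proof}
Given curves $\alpha,\beta,\gamma$, take longest ladders from $\alpha$ to $\beta$, from $\beta$ to $\gamma$ and from $\gamma$ to $\alpha$.
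Split each of them by $(*)$, using the remaining curve.
After losing at most three walls in total, we have six ladders:
\[ \Out(\alpha),\ \In(\beta);\qquad \Out(\beta),\ \In(\gamma);\qquad \Out(\gamma),\ \In(\alpha). \]
Here the walls of $\Out(\delta)$ have $\delta$ on the negative side and the other two curves on the positive side, and for $\In(\delta)$ it is the other way round.

We claim that $\nu(\alpha,\gamma)\ge|\Out(\alpha)|+|\In(\gamma)|-2$.
Both pieces are ladders from $\alpha$ to $\gamma$, so we may assume that each has at least two walls.
Let $\Out(\alpha)$ end with $W_1<W_2$, and let $\In(\gamma)$ begin with $W_3<W_4$.
Then
\[ \alpha\in W_2^-\cap W_3^-,\qquad \beta\in W_2^+\cap W_3^-,\qquad \gamma\in W_2^+\cap W_3^+, \]
so $W_2^-\cap W_3^+=\emptyset$ by Lemma \ref{lem:no-crossing}.
A curve outside $W_2^-$ lies in $W_1^+$, and a curve outside $W_3^+$ lies in $W_4^-$.
Therefore $W_1<W_4$.
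Deleting $W_2$ and $W_3$ and joining the two pieces proves the claim.

Adding the claim to its two cyclic permutations, we obtain
\[ \nu(\alpha,\gamma)+\nu(\beta,\alpha)+\nu(\gamma,\beta)\ge\nu(\alpha,\beta)+\nu(\beta,\gamma)+\nu(\gamma,\alpha)-9. \]
Exchanging $\beta$ and $\gamma$ exchanges the two sums, so they differ by at most $9$.
As $\nu$ is $G$-invariant, for $(\alpha,\beta,\gamma)=(a,ga,gg'a)$ this says that $|\psi(g)+\psi(g')-\psi(gg')|\le9$.

Finally, if $g$ is a power of $H_n$ or $V_n$, then it preserves $a$ or $b$.
Hence $|\psi(g)|\le d(a,ga)\le2$.
\end{proof}

\subsection{Choosing the twist numbers}
We say that the twist number $n_i$ lies \emph{between} $p$ and $q$ if $\min(p,q)\le i<\max(p,q)$.
The following lemma shows that a short piece of a chain with small twist numbers cannot pass a large twist of another chain.

\begin{lemma}\label{lem:small}
For each $n\ge2$ there is a number $I(n)$ with the following property.
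Let $(g_i)$ and $(g_i')$ be chains, let $|p-q|\le200$, and suppose that the twist numbers of $(g_i)$ between $p$ and $q$ are at most $n$.
If $h'(a_p)\le j-4$ and $h'(a_q)\ge j+1$, then $n_j'\le I(n)$.
\end{lemma}

\begin{proof}
For given $n$, there are only finitely many possibilities for the smooth curve $g_p^{-1}a_q$.
By Sard's theorem each of them is transverse to some projective line, which it then meets in finitely many points.
Fix such a line for each possibility, and let $I(n)$ be the largest of these intersection numbers.
Applying $g_p$ to the line, we get a curve $\gamma$ with $d(\gamma,a_p)\le1$ and $|\gamma\cap a_q|\le I(n)$.
Now $h'(\gamma)\le j-2$, so $\gamma\in P_j'$, while $a_q\in F_{j+1}'$.
By Lemma \ref{lem:chain}(2), $n_j'\le|\gamma\cap a_q|$.
\end{proof}

Choose integers $2=N_0<N_1<N_2<\cdots$ with $N_k>I(N_{k-1})$ for all $k\ge1$.
For $k\ge2$, let $\mathcal C_k$ be the chain with $g_0=\mathrm{id}$ and twist numbers
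\[ n_i=\begin{cases} N_1 & \text{if } i\equiv-6 \pmod{300},\\ N_k & \text{if } i\equiv 6\pmod{300},\\ 2&\text{otherwise.}\end{cases} \]
Let $t_k\coloneqq g_{300}$, which is a product of twists $H_n$ and $V_n$.
By periodicity $t_kg_i=g_{i+300}$, so $t_k^ma=a_{300m}$ and $h\circ t_k=h+300$.
Let $\phi_k$ be the homogenisation of the quasi-morphism which Proposition \ref{prop:qm} assigns to $\mathcal C_k$.

\begin{proposition}\label{prop:values}
We have $\phi_k(t_k)\ge1$, and $\phi_k(t_l)=0$ for $2\le l<k$.
\end{proposition}

\begin{proof}
Let $2\le l\le k$, and let unprimed symbols refer to $\mathcal C_l$.
We claim:
\begin{center}
if a wall $W$ of $\mathcal C_k$ has $a_p\in W^-$ and $a_q\in W^+$, then $l=k$ and $p<q$.
\end{center}
Let $h'$ be the height of a translate of $\mathcal C_k$ defining $W$, so that $h'(a_p)\le-20$ and $h'(a_q)\ge20$.
Let $\bar p$ and $\bar q$ be the points nearest to $p$ and $q$ in the interval $[h(a_0')-100,\,h(a_0')+100]$.
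Since $h(a_i)=i$, either $\bar q=q$, or Proposition \ref{prop:compare} applies to $a_q$ and $a_{\bar q}$ with $r=20$.
The same holds for $p$.
Taking $j=14$ and $j=-19$ respectively, we find
\[ h'(a_{\bar q})\ge14,\qquad h'(a_{\bar p})\le-14. \]
Consecutive terms of the sequence $h'(a_i)$ differ by at most $4$, so there is an index $s$ strictly between $\bar p$ and $\bar q$ with $|h'(a_s)|\le2$.
We apply Lemma \ref{lem:small} twice.
\begin{itemize}
\item As $n'_{-6}=N_1>I(2)$, the chain $\mathcal C_l$ has a twist number greater than $2$ between $\bar p$ and $s$.
\item As $n'_6=N_k>I(N_{k-1})$, it has a twist number greater than $N_{k-1}$ between $s$ and $\bar q$.
\end{itemize}
The second of these numbers must be $N_k$, and so $l=k$.
If $\bar q<\bar p$, then this $N_k$ is followed within $200$ steps by a twist number greater than $2$.
But in $\mathcal C_k$ the next such number comes $288$ steps later.
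Hence $\bar p<\bar q$, and so $p<q$.
This proves the claim.

Let $\nu$ count walls of $\mathcal C_k$, and let $m\ge1$.
For $l<k$, the claim gives $\nu(a,t_l^ma)=\nu(t_l^ma,a)=0$, so $\phi_k(t_l)=0$.
For $l=k$, it gives $\nu(t_k^ma,a)=0$.
On the other hand, the walls
\[ \big(\{h\le300i-20\},\ \{h\ge300i+20\}\big),\qquad i=1,\dots,m-1, \]
form a ladder from $a$ to $t_k^ma$.
Thus $\nu(a,t_k^ma)\ge m-1$, and $\phi_k(t_k)\ge1$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $\Gamma$ be any subgroup of $G$ containing all $H_n$ and $V_n$.
Suppose that a finite sum $\phi=\sum_k c_k\phi_k$ with real coefficients, not all zero, restricts to a homomorphism on $\Gamma$.
By Proposition \ref{prop:qm} it vanishes on all $H_n$ and $V_n$, and hence on every $t_l$.
But if $l$ is the least index with $c_l\neq0$, then Proposition \ref{prop:values} gives $\phi(t_l)=c_l\phi_l(t_l)\ne0$.
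So the restrictions of $\phi_2,\phi_3,\dots$ to $\Gamma$ are linearly independent modulo homomorphisms.

For the projective plane, take $\Gamma=G$.
For the M\"obius strip, note that $A\cup B$ misses the point $[0:1:1]$.
Remove a small open disc around this point to obtain a copy of $M$ which contains $A\cup B$ in its interior.
Extension by the identity makes $\Homeo_0(M)$ a subgroup of $G$.
It contains $H_n$ and $V_n$, because their isotopies to the identity are supported in $A\cup B$.
So we may take $\Gamma=\Homeo_0(M)$.

In both cases $t_k$ is isotopic to the identity with compact support in the interior of the surface, so it lies in $[\Gamma,\Gamma]$.
As $\phi_k$ has defect at most $18$, inequality \eqref{eq:bavard} gives $\scl(t_k)\ge1/36$.
\end{proof}

\begin{remark}
The twists and their isotopies are smooth.
The first paragraph of the proof therefore also applies to $\Diff_0(\rp)$ and $\Diff_0(M)$, with no appeal to continuity of quasi-morphisms.
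It applies to the open M\"obius strip as well, whose homeomorphisms extend to its one-point compactification $\rp$.
\end{remark}

\end{document}
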